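\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\case}[2]{\par\bigskip\noindent\textbf{Case #1}:\; #2\par\nopagebreak\medskip}

\begin{document}

\title{Quad-graph equations with the most conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice KdV and its relatives each have five conservation laws on a single
tile, and such abundance has been used as an empirical sign of integrability.
We count these conservation laws for an arbitrary analytic autonomous
quad-graph equation, without any Ansatz. If their number is finite, it is at
most five, with exactly one exception: the equation
$(1+z_{00})z_{10}z_{01}z_{11}=1+z_{11}$ has seven. We also find every equation
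that has five and is a sum of four arbitrary functions, one for each corner.
This extends a classification by Hydon and Viallet, who allowed one arbitrary
function. All of the equations that emerge are affine linear and integrable.
We give Lax pairs and conservation laws for the two that lie outside the
earlier class.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{quad-graph equation} relates the values of $u(k,l)$ at the corners of
each elementary square, or tile, of $\mathbb{Z}^2$. We consider autonomous
equations
\beq\label{Q}
Q(u_{00},u_{10},u_{01},u_{11})=0,\qquad u_{ij}=u(k+i,l+j).
\eeq
A \textit{single-tile} (or three-point) conservation law is a relation
\beq\label{CL}
F(k+1,l,u_{10},u_{11})-F(k,l,u_{00},u_{01})
+G(k,l+1,u_{01},u_{11})-G(k,l,u_{00},u_{10})=0
\eeq
that holds on all solutions. Integrable quad-graph equations have been sought
in several ways. Consistency on a cube underlies the lists of Adler, Bobenko
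and Suris \cite{ABS} and of Boll \cite{Boll}. Generalized symmetries provide a
test \cite{LY,MX}, and have been used to classify affine linear equations whose
symmetries have a prescribed form \cite{GGY}. The conservation laws of a given
equation can be found directly \cite{H01,RH}, and they single out the
integrable nonautonomous versions of some known equations \cite{SRH}.

Hydon and Viallet \cite{HV} proposed that one should look for equations with
unusually many conservation laws. They carried this out for the class
\beq\label{HVclass}
u_{11}=\epsilon_1u_{00}+A(u_{10})-\epsilon_2A(u_{01}),\qquad \epsilon_i=\pm1 .
\eeq
One of their equations has infinitely many single-tile conservation laws. The
others have exactly five; they include the lattice KdV, Lotka--Volterra and
lattice MKdV equations,
\begin{gather}
z_{11}-z_{00}=\frac1{z_{10}}-\frac1{z_{01}}\,,\label{KdV}\\
z_{11}(z_{01}-1)=z_{00}(z_{10}-1),\label{LV}\\
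\frac{z_{11}}{z_{00}}=\frac{(z_{10}+m)(z_{01}-1)}{(z_{01}+m)(z_{10}-1)}\,,
\qquad m\notin\{-1,0\}.\label{MKdV}
\end{gather}
As far as we know, no bound on the number of conservation laws has been given
for general equations (\ref{Q}).

Here we remove the Ansatz. Let $n$ be the number of independent nontrivial
single-tile conservation laws. We assume that (\ref{Q}) is analytic and is not
an ordinary difference equation in disguise (see \S2 for the precise
hypotheses); it need not be affine linear, or even algebraic. Equations are
\textit{equivalent} if they are related by reflections of the lattice and a
change of dependent variable, which may be followed by M\"obius transformations
that depend on $(k,l)$. We prove two results.
\begin{itemize}
\item[(A)] \textit{If $n$ is finite then $n\le5$, unless the equation is
equivalent to}
\beq\label{seven}
(1+z_{00})\,z_{10}z_{01}z_{11}=1+z_{11},
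\eeq
\textit{for which $n=7$.}
\item[(B)] \textit{An equation of the form}
\beq\label{add}
a(u_{00})+b(u_{10})+c(u_{01})+d(u_{11})=0
\eeq
\textit{has $n=5$ if and only if it is equivalent to} (\ref{KdV}), (\ref{LV}),
(\ref{MKdV}) \textit{or}
\beq\label{five}
(z_{00}-1)(z_{10}+1)\,z_{01}z_{11}=(1+z_{01})(1-z_{11}).
\eeq
\end{itemize}

In \S2 we show that a finite value $n>5$ can occur only for equations of the
form (\ref{add}). These are classified in \S3. Lax pairs for (\ref{seven}) and
(\ref{five}) are given in \S4. The conservation laws are listed in \S5, which
completes the proof, and \S6 contains some comments.

\section{Counting the conservation laws of a general equation}

Label the corners cyclically, $(x_1,x_2,x_3,x_4)=(u_{00},u_{10},u_{11},u_{01})$.
Subscripts on $Q$, $\Phi$ and $\Psi$ denote derivatives with respect to these
variables. We assume that $u$ takes values in a connected open set
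$U\subset\mathbb{C}$, that (\ref{Q}) defines a connected analytic hypersurface
$M\subset U^4$ on which no $Q_i$ vanishes, and that some solution has all of
its tiles in $M$. (If $Q$ is an irreducible polynomial involving all four
variables, it is enough to delete the zeros of the $Q_i$.) Any three of the
$x_i$ are then local coordinates on $M$. Local statements refer to a
neighbourhood of a generic solution. The functions $F$ and $G$ may be
multivalued, provided that their first derivatives are meromorphic on $U^2$.
Additive constants in (\ref{CL}) are ignored, as they can be absorbed into $F$.

A \textit{tile relation} is a sum $\Phi$ of four such functions, one for each
edge, that is constant on $M$. The left-hand side of (\ref{CL}) is a tile
relation $\Phi^{k,l}$, and the conservation law is trivial if every
$\Phi^{k,l}$ is constant on $U^4$. A family of tile relations arises from a
conservation law if and only if
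\beq\label{E}
\Phi^{k,l}_1+\Phi^{k-1,l}_2+\Phi^{k-1,l-1}_3+\Phi^{k,l-1}_4=0
\eeq
identically at each vertex; this is the usual Euler operator criterion
\cite{GH}. Necessity is clear. Conversely, (\ref{E}) shows that the mixed
derivatives on the two sides of each edge cancel. After a divergence is
subtracted, only functions of one variable remain; these sum to a constant at
each vertex, so they also form a divergence. Henceforth a \textit{law} is a
solution of (\ref{E}), modulo constants.

Each tile relation has a multiplier $\lambda$, such that $\Phi_i=\lambda Q_i$ on
$M$. As $\Phi_i$ involves only three variables, $\Phi$ is determined by
$\lambda$, and hence by any one $\Phi_i$. Therefore, in a $2\times2$ block of
tiles, (\ref{E}) determines each relation from the other three.

Suppose that $n$ is finite. Let $h(i,j)$ be the dimension of the space of
restrictions of laws to a block that is $i$ tiles wide and $j$ tiles high.
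Shifts of laws are laws, so the position of the block is immaterial. Our first
observation is that
\beq\label{C1}
h(i+1,j)=h(i,j)\quad\text{or}\quad h(i,j+1)=h(i,j)
\qquad\Longrightarrow\qquad n=h(i,j).
\eeq
In the first case, say, a law that vanishes on an $i\times j$ block vanishes on
the whole horizontal strip through it. The part above the strip, extended by
zero, is then a law. If it were nonzero, its vertical shifts would be linearly
independent. So it is zero, and so is the part below the strip.

The second observation is that
\beq\label{C2}
n>h(1,1)\qquad\Longrightarrow\qquad h(2,2)<h(2,1)+h(1,2)-h(1,1).
\eeq
Call data on a block \textit{admissible} if they are the restriction of a law.
The right-hand side of (\ref{C2}) is the dimension of the space of data on an
L-shaped triple of tiles whose two adjacent pairs are admissible. It is at
least $h(2,2)$, because the triple determines the fourth tile. If equality
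held, every such triple would extend to an admissible $2\times2$ block. Data on
one row and one column, with all adjacent pairs admissible, could then be
extended to a law by filling the four quadrants tile by tile. There are
infinitely many independent choices of such data, because $h(2,1)>h(1,1)$ by
(\ref{C1}). This contradiction proves (\ref{C2}). Together, (\ref{C1}) and
(\ref{C2}) give
\beq\label{C3}
h(1,2)\le h(1,1)+1\qquad\Longrightarrow\qquad n=h(2,1).
\eeq

We now differentiate. The vector fields $V_{ij}=Q_i^{-1}\p_i-Q_j^{-1}\p_j$ are
tangent to $M$. Writing $r_{ij}=\Phi_{ij}/(Q_iQ_j)$, we obtain from
$\Phi_i=\lambda Q_i$ the identities
\beq\label{r}
V_{23}(\lambda Q_1)=Q_1r_{12},\qquad V_{14}(\lambda Q_2)=Q_2r_{12},\qquad
V_{23}(\lambda Q_4)=-Q_4r_{34},
\eeq
together with their transposes, in which $2$ and $4$ are interchanged. Hence
\beq\label{rsum}
r_{14}+r_{23}=\kappa\lambda,\qquad r_{12}+r_{34}=\kappa^*\lambda,\qquad
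\text{where}\quad \kappa=V_{43}\ln\frac{Q_1}{Q_2}\,,\quad
\kappa^*=V_{23}\ln\frac{Q_1}{Q_4}\,.
\eeq
Evaluating $Q_1\dd x_1+Q_2\dd x_2$ and its transpose on the commutators gives
\beq\label{comm}
[V_{12},V_{43}]\equiv\kappa V_{23}\pmod{V_{12},V_{43}},\qquad
[V_{14},V_{23}]\equiv\kappa^* V_{43}\pmod{V_{14},V_{23}}.
\eeq
If $\kappa^*\not\equiv0$ and $\Phi_{12}=0$, then (\ref{r}) and (\ref{comm})
determine all first derivatives of $\ln\lambda$. So a relation with
$\Phi_{12}=0$ is unique up to a constant factor, even locally. When a law
vanishes on one tile, the tile above has $\Phi_{12}=0$. Consequently,
\beq\label{C4}
\kappa^*\not\equiv0\qquad\Longrightarrow\qquad
h(1,2)\le h(1,1)+1\quad\text{and}\quad n=h(2,1).
\eeq
There are three cases, up to transposition.

\case{I}{$\kappa\not\equiv0,\ \kappa^*\not\equiv0$.}

Write $\simeq$ for equality modulo terms that are linear in $\lambda$ and its
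first derivatives, with coefficients that depend only on the equation. As
$V_{43}\Phi_{12}=V_{12}\Phi_{34}=0$, (\ref{rsum}) shows that
\[
V_{43}r_{12}=s_1r_{12},\qquad
V_{12}r_{12}=\kappa^*V_{12}\lambda+s_2\lambda+s_3r_{12},
\]
for some such coefficients $s_i$. The first of these equations and the
compatibility condition for the pair give
\beq\label{symb}
V_{43}V_{23}\lambda\simeq0,\qquad
\kappa V_{23}^2\lambda+\kappa^*V_{43}V_{12}\lambda\simeq0 .
\eeq
Moreover $V_{12}-V_{43}=V_{14}-V_{23}$, so $(V_{12}-V_{43})\lambda$ is a known
multiple of $\lambda$, by (\ref{r}). Choose coordinates $(X,Y,Z)$ centred at a
generic point, such that $V_{23}$, $V_{43}$, $V_{12}-V_{43}$ equal
$\p_X,\p_Y,\p_Z$ there. The lowest-degree term $P$ of the Taylor series of
$\lambda$ satisfies
\[
P_Z=0,\qquad P_{XY}=0,\qquad \kappa P_{XX}+\kappa^*P_{YY}=0,
\]
with $\kappa,\kappa^*$ evaluated at the point. The solutions are spanned by
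$1$, $X$, $Y$ and $\kappa^*X^2-\kappa Y^2$. Therefore $h(1,1)\le4$, and
(\ref{C4}) and its transpose give $n=h(2,1)\le5$.

\case{II}{$\kappa\equiv0,\ \kappa^*\not\equiv0$.}

Whenever $\kappa\equiv0$, the ratio $Q_1/Q_2$ is locally a function of
$x_1,x_2$ on $M$, so the equation splits:
\[
f(x_1,x_2)=g(x_4,x_3)=w .
\]
A horizontal edge with values $(u,v)$ then carries two functions, $f(u,v)$ from
the tile above and $g(u,v)$ from the tile below. If these are functionally
dependent, (\ref{Q}) is merely an ordinary difference equation for $f$.
\textit{Such equations, and their transposes, are excluded throughout.}

For fixed $w$, the equation defines a map $m_w:(x_1,x_4)\mapsto(x_2,x_3)$, and
$r_{14}+r_{23}=0$ amounts to
\[
\Phi_{14}\,\dd x_1\wedge\dd x_4=-m_w^*\big(\Phi_{23}\,\dd x_2\wedge\dd x_3\big).
\]
By varying $w$, we see that $\Phi_{14}\,\dd x_1\wedge\dd x_4$ is invariant under
each of the vector fields
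\beq\label{xi}
\xi_w=f_{x_1}^{-1}\p_1+g_{x_4}^{-1}\p_4
\eeq
on the $(x_1,x_4)$-plane. As $\kappa^*\not\equiv0$, the direction of $\xi_w$
varies with $w$, so $\Phi_{14}$ is unique up to a constant factor. If
$\Phi_{14}=0$ then $\Phi_{23}=0$, and $\Phi=\varphi(f)-\varphi(g)$ for some
function $\varphi$.

We need some classical facts about planar webs \cite{BB,PP}. Given $N$
functions $w_i$ of two variables, with pairwise independent differentials, an
\textit{abelian relation} is an identity $\sum\varphi_i(w_i)=\text{const}$.
Modulo constants, there are at most $(N-1)(N-2)/2$ independent abelian
relations (Bol). If $N=4$ and there are three, the points of the domain can be
identified locally with lines in a projective plane, in such a way that the
$w_i$ parametrize the four intersections of a line with a fixed quartic curve
(Lie, Poincar\'e). Three of these $w_i$ have an abelian relation if and only if
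their branches lie on a cubic (Abel's theorem and its converse).

Consider the local solutions of (\ref{E}) on a $2\times2$ block. On the left
column, the two functions $\Phi_{14}$ contribute at most two parameters. If
both vanish, what remains is an abelian relation for $(u,v,f,g)$, which
contributes at most three. If the left column is zero, the right column is an
abelian relation for $(v,f,g)$, which contributes at most one. By (\ref{C4}),
$n=h(2,1)=h(2,2)\le6$.

Suppose that $n=6$. Then each of these estimates is attained. In particular,
every local solution on a $2\times2$ block is admissible, $h(1,2)=5$, and some
law has $\Phi_{14}\neq0$. By (\ref{C1}), $h(1,3)=6$ and $h(1,1)<5$, so there is
a nonconstant tile relation $\Psi$ with $\Psi_{12}=0$. Furthermore,
$(u,v,f,g)$ has three abelian relations, while $(v,f,g)$ and (by symmetry)
$(u,f,g)$ have one each. So the quartic consists of two lines, which carry $u$
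and $v$, and a conic $\Gamma$, which carries $f$ and $g$. Choose affine
coordinates $(A,B)$ in which the first line is at infinity and the second is
$A=0$. Then $f$ and $g$ label the two points of $\Gamma$ on the line $q=Ap+B$,
for some functions $p(u)$ and $q(v)$.

If $\Psi_{14}=0$, then $(u,v,f)$ has an abelian relation. So $\Gamma$ is a pair
of lines, and $(u,v,g)$ has an abelian relation too. Thus each tile has
coordinates $X_i(x_i)$ in which every $m_w$ is a translation, and the invariant
forms are multiples of $\dd X_1\wedge\dd X_4$ and $\dd X_2\wedge\dd X_3$. Some
law matches these forms across any given vertical edge, so $\dd X_2$ on one
tile is a constant multiple of $\dd X_1$ on the next. Put suitable multiples of
the relations $X_2-X_1-\varphi(g)$ on the upper row of a block, and zero on the
lower row. This satisfies (\ref{E}), so it is admissible, contradicting
$n=h(2,1)$.

Therefore $\Psi_{14}\neq0$. By the uniqueness of $\Psi$, $(u,v,f)$ has no
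abelian relation, so $\Gamma$ is irreducible for every edge. In the coordinates
supplied by the lower and upper edges of a tile, $m_w$ is
\[
(p,\tilde p)\mapsto(q,\tilde q)=(Ap+B,\ \tilde A\tilde p+\tilde B),
\]
where $(A,B)$ and $(\tilde A,\tilde B)$ move along conics as $w$ varies. The
Lie algebra generated by the $\xi_w$ therefore projects onto the affine algebra
of each factor. For fixed $w$ we have $\Psi_1\dd x_1=-\Psi_2\dd x_2$, where
$\Psi_1$ depends only on $(x_1,x_4)$ and $\Psi_2$ only on $(x_2,x_3)$; so this
algebra preserves $\Psi_1\dd x_1$. As $\Psi_{14}\neq0$, it contains no nonzero
field $\eta(x_4)\p_4$. Hence it is the graph of an isomorphism between the two
affine algebras. Any such isomorphism is induced by an affine map. So, after
affine changes of $\tilde p$ and $\tilde q$, we have
$(\tilde A,\tilde B)=(A,B)$ for all $w$.

By Abel's theorem, the abelian relation for $(v,f,g)$ is
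$\varphi(f)+\varphi(g)=\psi(v)$, where $\dd\varphi$ is the 1-form on $\Gamma$
whose polar divisor is cut out by $A=0$. So the lower and upper edges of a tile
yield the same function $\varphi(w)$, up to a factor. Now take two $2\times2$
blocks that share a row, and on each take the local solution that vanishes on
the left column. These can be scaled to agree on the common row. As $n=h(2,1)$,
they are restrictions of a single nonzero law, which vanishes on three
consecutive tiles of a column. This contradicts $h(1,3)=6$, so $n\le5$.

\case{III}{$\kappa\equiv\kappa^*\equiv0$.}

Here $r_{34}=-r_{12}$ and $r_{23}=-r_{14}$. Let $\rho(u,v)$ be the mixed
derivative of a law on a horizontal edge. Apply the transpose of (\ref{xi}) to
the tiles above and below. This shows that $\rho\,\dd u\wedge\dd v$ is invariant
under two vector fields, tangent to the level curves of $f$ and $g$
respectively. These are independent, so $\rho$ is unique up to a constant
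factor; the same is true on vertical edges. If $\Phi_{12}=\Phi_{14}=0$, then
(\ref{r}) and its transpose determine $\lambda$ up to a factor. Therefore
$h(1,1)\le3$, whether or not $n$ is finite.

If $h(1,1)\le1$ then (\ref{C3}) gives $n\le2$. If $h(1,1)=2$, we may assume that
some law has $\Phi_{12}\neq0$; then $h(1,2)\le3$, so $n=h(2,1)\le4$. Hence
$n\geq5$ requires $h(1,1)=3$. In that case there is a nonconstant relation
$\Phi^0$ with no mixed derivatives, so the equation has the form (\ref{add}).

\section{Classification of additive equations}

From now on, $5\le n<\infty$ and $\Phi^0=a(x_1)+b(x_2)+c(x_4)+d(x_3)$. By Case
III, every law is of the form
\beq\label{abg}
\Phi^{k,l}=\alpha_{k,l}\Phi^h+\beta_{k,l}\Phi^v+\gamma_{k,l}\Phi^0,
\eeq
where, for some nonzero constants $\mu$ and $\nu$,
\begin{align*}
\Phi^h&=G(x_1,x_2)-\mu G(x_4,x_3)+\phi(x_1)+\psi(x_2),\\
\Phi^v&=F(x_1,x_4)-\nu F(x_2,x_3)+\phi^*(x_1)+\psi^*(x_4).
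\end{align*}
Functions of one variable are taken modulo constants unless stated otherwise.
Then (\ref{E}) amounts to $\alpha_{k,l}=\mu\alpha_{k,l-1}$,
$\beta_{k,l}=\nu\beta_{k-1,l}$ and
\beq\label{vertex}
\alpha_{k,l}\phi+\alpha_{k-1,l}\psi+\beta_{k,l}\phi^*+\beta_{k,l-1}\psi^*
+\gamma_{k,l}a+\gamma_{k-1,l}b+\gamma_{k,l-1}c+\gamma_{k-1,l-1}d=0 .
\eeq
Let $\cV$ be the span of the eight functions in (\ref{vertex}), so that
$h(2,2)\le8-\dim\cV$. As $h(1,1)=3$ and $n\geq5$, (\ref{C1}) gives
$h(2,2)\geq5$. Therefore
\beq\label{dimV}
\dim\cV\le3 .
\eeq
This is the classifying condition. We shall apply it to the subspaces
\[
L=\langle a,c,\phi\rangle,\qquad R=\langle b,d,\psi\rangle,\qquad
L^*=\langle a,b,\phi^*\rangle,\qquad R^*=\langle c,d,\psi^*\rangle .
\]

First we determine the possibilities for $\Phi^h$. With $\rho=G_{uv}$, the
metric $\rho\,\dd u\,\dd v$ has two independent Killing fields, namely
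$\p_u/a'-\p_v/b'$ and $\p_u/c'-\p_v/d'$. So its curvature is constant. By
Liouville's formula, $\rho$ is a constant multiple of either $p'q'/(p-q)^2$ or
$p'q'$, for some functions $p(u)$ and $q(v)$.

In the curved case, $p$ is a M\"obius function of $\p_v\ln\rho(u,v_0)$, so it is
meromorphic on $U$; so is $q$. The field $\xi(p)\p_p+\eta(q)\p_q$ is Killing
when $(p-q)(\xi'+\eta')=2(\xi-\eta)$, that is, when $\xi$ and $\eta$ are the
same polynomial of degree at most two. Therefore
\[
\dd a=\frac{\dd p}{A(p)}\,,\qquad \dd b=-\frac{\dd q}{A(q)}\,,\qquad
\dd c=\frac{\dd p}{C(p)}\,,\qquad \dd d=-\frac{\dd q}{C(q)}\,,
\]
for two such polynomials $A$ and $C$, which are not proportional. Writing
$p_i=p(x_i)$ and $q_i=q(x_i)$, the condition $r_{12}+r_{34}=0$ becomes
\beq\label{match}
\frac{A(p_1)A(q_2)}{(p_1-q_2)^2}=\mu\,\frac{C(p_4)C(q_3)}{(p_4-q_3)^2}\,.
\eeq
The left-hand side is $\delta^2/\big(4\sinh^2(\delta X/2)\big)$, where
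$\delta^2$ is the discriminant of $A$ and $X=\int_{q_2}^{p_1}\dd t/A(t)$; it is
$X^{-2}$ if $\delta=0$. The right-hand side is a similar function of
$Y=\int_{q_3}^{p_4}\dd t/C(t)$, and $X+Y$ is constant on $M$. By comparing
poles, we find that $A$ and $C$ have the same discriminant, that $\mu=1$, and
that $X+Y=0$ modulo periods. We take $\Phi^h$ to be $-\frac12$ times the
logarithm of the ratio of the two sides of (\ref{match}). After scaling
(\ref{add}), this gives Types 1 ($\delta=1$) and 2 ($\delta=0$) in Table 1.

In the flat case, the Killing fields satisfy $\xi'=-\eta'=\text{const}$. Hence
$r_{12}$ and $r_{34}$ are multiples of $e^{\delta(a+b)}$ and $e^{\delta'(c+d)}$,
where $\delta$ and $\delta'$ are the values of $\xi'$ for our two fields. So
$\delta'=-\delta$. This gives Type 3 ($\delta=1$), with $G=(p-e_1)(q-e_2)$, and
Type 4 ($\delta=0$), with $G=(e_1p+e_2q)^2/(e_1e_2)$.

\begin{table}[ht]
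\renewcommand{\arraystretch}{1.6}
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline
Type & $a$ & $b$ & $c$ & $d$ & $\phi$ & $\psi$\\
\hline
1 & $\int\frac{\dd p}{A(p)}$ & $-\int\frac{\dd q}{A(q)}$ & $\int\frac{\dd p}{C(p)}$
  & $-\int\frac{\dd q}{C(q)}$ & $\frac12\ln(a'/c')$ & $\frac12\ln(b'/d')$\\
2 & $p$ & $-q$ & $e_1/p$ & $-e_1/q$ & $\ln p$ & $\ln q$\\
3 & $\ln p$ & $\ln q$ & $-\ln(p-e_1)$ & $-\ln(q-e_2)$ & $e_2p$ & $e_1q$\\
4 & $p$ & $q$ & $e_1p$ & $e_2q$ & $(1-e_1/e_2)p^2$ & $(1-e_2/e_1)q^2$\\
\hline
\end{tabular}
\medskip
\caption{The types of $\Phi^h$. As $f$ and $g$ are independent,
$(e_1,e_2)\neq(0,0)$ in Type 3 and $e_1\neq e_2$ in Type 4. The types of
$\Phi^v$ follow by interchanging $b$ and $c$, and adding stars.}
\end{table}

Each of $L$ and $R$ has dimension two or three. In Types 1--3, $\dd L$ consists
of all rational 1-forms in $p$ whose poles are bounded by a fixed divisor of
degree $\dim L+1$. The ratios of these forms generate the field
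$\mathbb{C}(p)$. So $L$ determines $p$, up to a M\"obius transformation, and
also the divisor. The same is true of $R$ and $q$.

In Type 1, each of $\dd a,\dd b,\dd c,\dd d$ has two simple poles, with residues
$\pm1$. If $p$ and $q$ are M\"obius functions of one variable $z$, then
$\sigma=q^{-1}\circ p$ is a M\"obius map such that
\beq\label{sigma}
b\circ\sigma=-a,\qquad d\circ\sigma=-c,\qquad
\text{and}\quad z_{10}=\sigma(z_{00}),\ z_{11}=\sigma(z_{01})\ \text{ solves the equation.}
\eeq
The last condition fixes the constant in the exponentiated form of (\ref{add}).
In the same circumstances, $\Phi^v$ yields a M\"obius map $\tau$ such that
\beq\label{tau}
c\circ\tau=-a,\qquad d\circ\tau=-b,\qquad
\text{and}\quad z_{01}=\tau(z_{00}),\ z_{11}=\tau(z_{10})\ \text{ solves the equation.}
\eeq

Suppose first that one of $L,R,L^*,R^*$ is three-dimensional; after a
reflection, it is $L$. Table 1 shows that $R$ is three-dimensional too, so
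$L=R=\cV$ by (\ref{dimV}). Thus $p$ and $q$ are M\"obius functions of one
variable $z$. The divisor of $\dd\cV$ has degree four. It is the sum of the
polar divisors of $\dd a$ and $\dd c$, and also of those of $\dd b$ and $\dd d$.
If $b\propto a$ then $d\propto c$, so $\Phi^v$ is of Type 4. This is impossible,
because $a\,\dd a$ either is not rational or has a triple pole. So either
$b\propto c$ and $d\propto a$, or else the four poles are distinct and $\dd a$,
$\dd b$ have exactly one in common. This gives Cases IIIa--IIId below.

In these cases $p^*$ and $q^*$ belong to $\mathbb{C}(z)$, whereas
$\dd a/\dd b\in\mathbb{C}(p^*)$ and $\dd c/\dd d\in\mathbb{C}(q^*)$. So $p^*$
and $q^*$ are M\"obius functions of $z$ whenever these two ratios are. This
happens in Cases IIIb and IIId.

\case{IIIa}{Type 2, $b\propto c$, $d\propto a$.}

With the additive constants of Table 1, we have $a=z$, $b=e_3/z$, $c=e_1/z$,
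$d=e_4z$ and $ac=bd$. Here $\dd a/\dd b$ is a nonconstant polynomial in $a$. It
would be a rational function of an exponential of $a$ if $\Phi^v$ were of Type
1 or 3. So $\Phi^v$ is of Type 2, and $ab=cd$. Thus $e_1=e_3e_4$ and
$e_3=e_1e_4$, whence $e_4=\pm1$. The two signs are interchanged by
$z\mapsto(-1)^kz$, and $e_4=-1$ gives (\ref{KdV}) after $z$ is scaled.

\case{IIIb}{Type 3, $b\propto c$, $d\propto a$.}

We can take $a=-d=\ln z$ and $b=-c=\ln(z-1)$. The forms $\dd a$ and $\dd b$ have
equal residues at their common pole; in Type 3 these would be opposite. So
$\Phi^v$ is of Type 1. Then $\tau(z)=1-z$, and (\ref{tau}) gives (\ref{LV}).

\case{IIIc}{Type 1, $b=\pm c$, $d=\pm a$.}

Let $\iota$ be the M\"obius involution that interchanges the two poles of
$\dd a$ and also those of $\dd c$. Set $\tau=\sigma$ if $b=c$, and
$\tau=\sigma\iota$ if $b=-c$; then $c\circ\tau=-a$. The maps $\sigma$ and $\tau$
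commute, because their commutator fixes $\dd a$ and $\dd c$. Substituting
$z(k,l)=\sigma^k\tau^l\big(s(k,l)\big)$ and using (\ref{sigma}), we obtain
\[
\chi(s_{00})\,\chi(s_{11})=\chi(s_{10})\,\chi(s_{01}),\qquad
\chi=\begin{cases}e^{a},&k+l\text{ even},\\ e^{c},&k+l\text{ odd}.\end{cases}
\]
This depends only on the two pairs of poles, which can be moved to
$\{0,\infty\}$ and $\{1,-m\}$. Equation (\ref{MKdV}) has these poles, and it
satisfies (\ref{sigma}) with $\sigma(z)=m(1-z)/(z+m)$. So every equation in this
case is equivalent to (\ref{MKdV}).

\case{IIId}{Type 1, with four poles; $\dd a$ and $\dd b$ share exactly one.}

All poles of $\dd\cV$ are simple, and neither $a,b$ nor $c,d$ are proportional,
so $\Phi^v$ is of Type 1. Put the common pole of $\dd a,\dd b$ at $\infty$ and
that of $\dd c,\dd d$ at $0$. Up to an overall sign, $a=\ln(z-s)$ and
$b=\epsilon\ln(z-t)$, where $\epsilon=\pm1$. Then (\ref{tau}) gives
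\[
\tau(z)=\frac{st}{z}\,,\qquad c=\ln\frac{z}{z-t}\,,\qquad
d=\epsilon\ln\frac{z}{z-s}\,.
\]
If $\epsilon=-1$, then $a+b$, $c+d$, $\phi^*$ and $\psi^*$ are all multiples of
$\ln\big((z-s)/(z-t)\big)$. Take $\alpha=0$, and let $\beta$ and $\gamma$ depend
only on $l$. Then (\ref{vertex}) is one recurrence for two sequences, so $n$ is
infinite. Hence $\epsilon=1$. By (\ref{sigma}), $(\sigma(z)-t)(z-s)$ is
constant, with $\sigma(t)=0$ and $\sigma(0)=s$. This forces $t=-s$. Scaling $z$
so that $s=1$, we obtain (\ref{five}).

\case{IIIe}{$L,R,L^*,R^*$ are all two-dimensional.}

Suppose that $\dim\cV=3$. The solutions of (\ref{vertex}) on a $2\times2$ block
then form a five-dimensional space, so they are all admissible. As $\dim L=2$,
one of them vanishes on the left column, so $h(1,2)\le4$. Similarly
$h(2,1)\le4$. Now (\ref{C2}) reads $5<4+4-3$, which is false. Therefore
\[
L=R=L^*=R^*=\cV .
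\]
In Type 4, $L=R$ forces $b\propto a$; the equation is then linear, and $n$ is
infinite. In Type 3 we have $e_1e_2=0$, so exactly one of $\dd L$ and $\dd R$
has a double pole, which is impossible. So $\Phi^h$ and $\Phi^v$ are both of
Type 1, and $\dd\cV$ has three simple poles on a single sphere. There are only
three pairs of poles. As the forms at adjacent corners are not proportional,
either $b\propto c$ or $a\propto d$.

If both hold, all four forms share a pole, which is fixed by $\sigma$ and
$\tau$. Comparing residues there, we find that $a+c$, $b+d$, $\phi$ and $\psi$
are all regular at that point, so they are proportional. Take $\beta=0$, and
let $\alpha$ and $\gamma$ depend only on $k$. As before, $n$ is infinite.

So, after a reflection, $b\propto c$ and $a\not\propto d$. Put the poles of
$\dd a$ at $-1,\infty$, those of $\dd b$ and $\dd c$ at $0,\infty$, and those of
$\dd d$ at $-1,0$. Choose the overall sign so that $a=\ln(1+z)$. Then
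(\ref{sigma}) and (\ref{tau}) give
\[
\sigma(z)=\tau(z)=-\frac1{1+z}\,,\qquad b=c=\ln z,\qquad d=\ln\frac{z}{1+z}\,,
\]
and the equation is (\ref{seven}).

\section{Lax pairs}

Equations (\ref{KdV})--(\ref{MKdV}) are well known to be integrable (see
\cite{HV,LY} and the references there). We now treat the other two.

Given a solution of (\ref{seven}) that avoids $0$ and $-1$, choose $y$ such that
$z_{00}=y_{00}/y_{11}$. Then (\ref{seven}) says that
$K=(y_{00}+y_{11})y_{10}y_{01}$ depends only on $j=k-l$. Multiplying $y$ by a
sequence $\theta_j$ that satisfies $\theta_{j-1}\theta_j\theta_{j+1}=-1/K$, we
obtain
\beq\label{MXeq}
(y_{00}+y_{11})\,y_{10}y_{01}+1=0 .
\eeq
Conversely, every solution of (\ref{MXeq}) yields a solution of (\ref{seven}).
Equation (\ref{MXeq}) is the degenerate discrete Tzitzeica equation, whose
integrability was established by Mikhailov and Xenitidis \cite{MX}. The gauge
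transformation $\mathrm{diag}(1,y_{10},1/y_{00})$ converts their Lax matrices,
up to scalar factors, into
\[
\mathcal{L}=\begin{pmatrix}0&1&0\\ t&t&-\zeta t\\ -1&0&1\end{pmatrix},\qquad
\mathcal{M}=\frac1{z_{00}}\begin{pmatrix}0&0&z_{00}\\ -1&0&1\\
z_{00}/\zeta&(1+z_{00})/\zeta&0\end{pmatrix},\qquad
t=\frac{z_{00}z_{10}}{1+z_{10}}\,,
\]
where $\zeta$ is the spectral parameter. These form a projective Lax pair:
(\ref{seven}) is equivalent to
\[
z_{00}\,\mathcal{L}_{01}\mathcal{M}=\mathcal{M}_{10}\mathcal{L}.
\]
Indeed, on both sides the first row is $(-1,0,1)$ and the third is
$\big(z_{00}/\zeta,\,(1+z_{00})/\zeta,\,-z_{00}\big)$. The second rows are
$(-1,-1,1)$ multiplied by $(1+z_{00})t_{01}$ and by $1/z_{10}$ respectively.

Equation (\ref{five}) states that two expressions for a new variable agree:
\[
w_{00}=\frac{1+z_{01}}{1+z_{00}z_{01}}=\frac{(1+z_{10})z_{11}}{1+z_{10}z_{11}}\,.
\]
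This substitution is invertible on solutions, because
\[
\frac{w_{00}}{1-w_{10}}=\frac{z_{10}+1}{z_{10}-1}\,,\qquad
\frac{w_{10}}{1-w_{00}}=-\,\frac{z_{11}+1}{z_{11}-1}\,.
\]
Eliminating $z$ gives
\beq\label{GYeq}
w_{01}(1-w_{00})=-w_{10}(1-w_{11}).
\eeq
In terms of $2w-1$, this is equation (59) of Garifullin and Yamilov \cite{GY1}.
With $\zeta_k=(-1)^k\zeta$, the Lax pair given there takes the form
\[
\mathcal{L}=\begin{pmatrix}1&-\zeta_kw_{00}\\[2pt]
\frac1{1-w_{00}}&\frac{-w_{00}}{1-w_{00}}\end{pmatrix},\qquad
\mathcal{M}=\begin{pmatrix}1&-\zeta_kw_{00}(1-w_{01})\\ 1&0\end{pmatrix}.
\]
Multiplying out shows that
$\mathcal{L}_{01}\mathcal{M}=\mathcal{M}_{10}\mathcal{L}$ is equivalent to
(\ref{GYeq}).

\section{The conservation laws}

It remains to find $n$ for each equation that has survived. Each of
(\ref{KdV})--(\ref{MKdV}) has exactly five laws, which are listed in
\cite[\S4]{HV}. For the other two, we exhibit relations $\Phi^h,\Phi^v,\Phi^0$
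whose edge terms match with $\mu=\nu=1$. By Case III of \S2, every law is then
of the form (\ref{abg}), with $\alpha=\alpha_k$ and $\beta=\beta_l$. As before,
$j=k-l$.
\medskip

\noindent\textbf{Equation (\ref{seven})}
\smallskip

\noindent Let $H(u,v)=1+v+uv$. Adding $1$ to each side of
$(1+z_{00})z_{10}=(1+z_{11})/(z_{01}z_{11})$, and of its transpose, we obtain
\[
\Phi^h=\ln\frac{H(z_{00},z_{10})\,z_{01}z_{11}}{H(z_{01},z_{11})}\,,\qquad
\Phi^v=\ln\frac{H(z_{00},z_{01})\,z_{10}z_{11}}{H(z_{10},z_{11})}\,,\qquad
\Phi^0=\ln\frac{(1+z_{00})z_{10}z_{01}z_{11}}{1+z_{11}}\,.
\]
In (\ref{E}), the terms arising from $\ln(1+z)$ give $\gamma=\gamma_j$. Those
arising from $\ln z$ give
\beq\label{rec7}
(\alpha_k+\alpha_{k-1})+(\beta_l+\beta_{l-1})
+(\gamma_{j-1}+\gamma_j+\gamma_{j+1})=0 .
\eeq
Taking a mixed difference shows that the last bracket is affine in $j$, so the
three brackets depend on three constants altogether. Recovering $\alpha$,
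$\beta$ and $\gamma$ from them introduces $1+1+2$ more. Therefore $n=7$, which
proves (A). For each solution of (\ref{rec7}), the conservation law is
\begin{align*}
F&=\beta_l\ln(1+z_{01}+z_{00}z_{01})+\gamma_{j-1}\ln(1+z_{01})
   +(\alpha_k+\gamma_j)\ln z_{01},\\
G&=\alpha_k\ln(1+z_{10}+z_{00}z_{10})+\gamma_j\ln(1+z_{00})
   +(\beta_l+\gamma_j)\ln z_{10}.
\end{align*}
With $\omega=e^{2\pi i/3}$, a basis of solutions $(\alpha_k,\beta_l,\gamma_j)$ is
\[
\big((-1)^k,0,0\big),\quad \big(0,(-1)^l,0\big),\quad (0,0,\omega^{j}),\quad
(0,0,\omega^{-j}),\quad (3,0,-2),\quad (0,3,-2),\quad (3k,-3l,-2j).
\]
\medskip

\noindent\textbf{Equation (\ref{five})}
\smallskip

\noindent Now let $H(u,v)=(u-1)(v+1)+2$. Then
\begin{gather*}
\Phi^h=\ln\frac{H(z_{00},z_{10})\,z_{01}z_{11}}{H(z_{01},z_{11})}\,,\qquad
\Phi^v=\ln\frac{(1+z_{00}z_{01})(1+z_{10})z_{11}}{(1+z_{10}z_{11})(1+z_{01})}\,,\\
\Phi^0=\ln\frac{(z_{00}-1)(z_{10}+1)z_{01}z_{11}}{(1+z_{01})(1-z_{11})}\,.
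\end{gather*}
The terms arising from $\ln(z-1)$, $\ln(z+1)$ and $\ln z$ give, respectively,
\[
\gamma=\gamma_j,\qquad \beta_l-\beta_{l-1}=\gamma_{j+1}-\gamma_{j-1},\qquad
\alpha_k+\alpha_{k-1}+\beta_{l-1}+\gamma_j+\gamma_{j+1}=0 .
\]
Both sides of the second condition must be constant, so $\beta$ and $\gamma$
depend on four constants. For all of these, $\beta_{l-1}+\gamma_j+\gamma_{j+1}$
is independent of $l$, and the third condition introduces one more. Therefore
$n=5$, which proves (B). A basis of solutions is
\[
\big((-1)^k,0,0\big),\qquad \big(0,0,(-1)^j\big),\qquad (1,0,-1),\qquad
(1,-2,0),\qquad (-k,2l,j).
\]

\section{Comments}

The link between extra conservation laws and integrability was offered in
\cite{HV} as an empirical observation. At the top of the finite range, it is now
proved. An equation with $5<n<\infty$ has a Lax pair, and so does an additive
equation with $n=5$. The affine form of these equations also has an
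explanation. The mixed derivative of a flux defines a metric of constant
curvature, and its Killing fields generate M\"obius transformations.

The class (\ref{HVclass}) requires both $d\propto a$ and $b\propto c$. Equation
(\ref{seven}) satisfies only one of these conditions, and (\ref{five}) satisfies
neither. The equation
\[
z_{00}z_{11}=-\,\frac{(z_{10}+1)(z_{01}-1)}{(z_{10}-1)(z_{01}+1)}\,,
\]
which was singled out in \cite{HV}, belongs to Case IIIc, so it is equivalent to
(\ref{MKdV}) with $m=1$. Disguised forms of known lattice equations are
discussed in \cite{GRSW}, and we claim no novelty for this identification.

We have not met (\ref{seven}) or (\ref{five}) in the literature. However, \S4
shows that each is related to a known integrable equation by a non-point
transformation, and other relatives of (\ref{MXeq}) and (\ref{GYeq}) appear in
\cite{SHL} and \cite{GY2}. The contribution of this paper is the sharp bound
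and the classification. It is striking that the maximum is attained by an
equation of Tzitzeica type, rather than by a member of the KdV family.

Two questions are left open. Does any equation in Case I or Case II have
exactly five conservation laws, and if so, is it integrable? Which equations
have infinitely many? Linear equations do, and so do the two nonlinear families
that were discarded in Cases IIId and IIIe, but we have not attempted a
complete list.

\end{document}
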